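\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\Inf}{\mathbb{I}}

\title{Unavoidable flats of matroids of exponential size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geelen, Kroeker, and Nelson proved that, over a fixed finite field, every simple matroid of sufficiently large rank has a large flat that is free, an affine geometry, or a projective geometry. Ge extended this to matroids that exclude a uniform minor. We show that a bound on size is enough: the same flats are unavoidable in all simple rank-$r$ matroids with at most $c^r$ elements. We also find the asymptotically sharp relation between $c$ and the fields that occur. This gives a growth-rate theorem for the smallest members of an arbitrary class of simple matroids that is closed under taking flats.
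\end{abstract}

\section{Introduction}

Our matroid terminology is that of Oxley~\cite{Oxley}. Matroids are finite, apart from a limit object in Section~\ref{sec:modular}. We identify a flat $F$ of a matroid $M$ with the restriction $M|F$. An {\it independent flat} is a flat that is an independent set. A {\it rank-$k$ geometry over $\GF(q)$} is a matroid isomorphic to $\AG(k-1,q)$ or $\PG(k-1,q)$. We write $[n]$ for $\{1,2,\dots,n\}$, and $X+e$ for $X\cup\{e\}$. Logarithms are natural unless a base is shown.

\subsection{Unavoidable flats}

Flats are the matroid counterparts of induced subgraphs, so a Ramsey theorem for matroids should say which flats a large matroid must have. Allred, Ding, and Oporowski~\cite{ADO} found the unavoidable induced subgraphs of large $2$-connected graphs. Ge and Oxley~\cite{GO} proved the dual result and posed the corresponding problem for flats of connected regular matroids, which Ge~\cite{GeRegular} then solved.

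When connectivity is not prescribed, the basic result is the following theorem of Geelen, Kroeker, and Nelson~\cite{GKN}. The case of prime fields is due to Geelen and Kroeker~\cite{GK}.

\begin{theorem}\label{thm:GKN}
For each prime power $q$ and positive integer $k$, there is an integer $f_{\ref{thm:GKN}}(q,k)$ such that every simple $\GF(q)$-representable matroid of rank at least $f_{\ref{thm:GKN}}(q,k)$ has a rank-$k$ flat that is independent or is a geometry over a subfield of $\GF(q)$.
\end{theorem}

It is natural to ask how far this list remains complete without representability. Ge~\cite{GeUniform} proved that independent flats and geometries are unavoidable in simple matroids with no $U_{a,b}$-minor, using the structure of exponentially dense minor-closed classes. Two conjectures of Geelen go further (see~\cite[Conjecture~1.2 and Section~5.3]{GeUniform}). The first says that it suffices to bound the lengths of the lines. The second says that every matroid of large rank and girth at least five has a large independent flat.

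\subsection{Matroids of exponential size}

We show that a bound on the number of elements forces the same flats, with no hypothesis on representability or on minors.

\begin{theorem}\label{thm:ramsey}
Let $k\geq2$ and $\ell\geq3$ be integers, and let $c>1$. There is an integer $R$ such that every simple matroid $M$ of rank $r\geq R$ with at most $c^r$ elements has
\begin{itemize}
\item[(i)] an independent flat of rank $k$; or
\item[(ii)] a flat that is a rank-$\ell$ geometry over a field of order at most $c^{k-1}$.
\end{itemize}
The same holds if, in place of the bound on $|E(M)|$, we assume only that $E(M)$ is a union of at most $c^r$ sets, each of rank at most $r/R$.
\end{theorem}

For $1\leq a<b$, a matroid of rank $r>a$ with no $U_{a+1,b}$-minor is covered by $\binom{b-1}{a}^{r-a}$ sets of rank at most $a$~\cite{GKabell}. Thus Theorem~\ref{thm:ramsey} contains Ge's theorem. It also applies to classes that exclude no minor, since every simple matroid is a flat of a simple matroid $M$ with at most $2^{r(M)}$ elements. The size hypothesis cannot be weakened much: by Proposition~\ref{prop:example}, a matroid with at most $r^{3r}$ elements may have no plane that is independent or is a geometry.

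The bound on the field in (ii) does not depend on $\ell$. Hence, by Ramsey's Theorem and the theorems of Graham, Leeb, and Rothschild~\cite{GLR}, every colouring of the rank-$d$ flats of such a matroid with a bounded number of colours has a large monochromatic flat. By the duality in~\cite{GO}, Theorem~\ref{thm:ramsey} also gives the unavoidable circuit-contraction minors of cosimple matroids whose size is at most exponential in their corank.

Theorem~\ref{thm:ramsey} follows from our main result, which says that the geometries in $M$ account for essentially all of its rank.

\begin{theorem}\label{main}
Let $k\geq3$ be an integer, and let $\varepsilon>0$. There is an integer $R$ with the following property. Let $M$ be a simple matroid of rank $r\geq R$ with no independent flat of rank $k$. Suppose that $E(M)$ is a union of $n$ sets, each of rank at most $r/R$; for example, $n=|E(M)|$. Then, for some $s$ with $0\leq s\leq k-1$, the matroid $M$ has a flat $G_1\oplus G_2\oplus\dots\oplus G_s$, where each $G_i$ is a rank-$k$ geometry over a field $\GF(q_i)$ and
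\[
r\leq \log_{q_1}n+\log_{q_2}n+\dots+\log_{q_s}n+\varepsilon\log n.
\]
\end{theorem}

Direct sums of projective geometries of comparable sizes show that this inequality is asymptotically sharp for every choice of $q_1,q_2,\dots,q_s$.

We do not settle Geelen's two conjectures. Theorem~\ref{thm:ramsey} shows that a sequence of counterexamples to the first must grow superexponentially. For the second, a short separate argument shows that the growth must be at least doubly exponential.

\begin{theorem}\label{thm:girth}
A rank-$r$ matroid with $n\geq2$ elements and girth at least five has an independent flat of rank at least $r/(2+\log_2\log_2n)$.
\end{theorem}

The main step in proving Theorem~\ref{main} is to find finite fields inside an abstract matroid. We contract the elements of a uniformly random basis one at a time, recording the expected logarithm of the size of the parallel class of the next element. This sequence is convex. In a matroid of exponential size, it must therefore have a long stretch that is almost linear. We show that linearity forces lines to meet hyperplanes, and hence produces projective geometries. Theorem~\ref{thm:GKN} is applied only at the end.

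\subsection{A growth-rate perspective}

The Growth Rate Theorem of Geelen, Kung, and Whittle~\cite{GKW} describes the largest simple matroids in a minor-closed class. Theorem~\ref{main} gives a counterpart for the smallest matroids in a class that is closed only under taking flats.

\begin{theorem}\label{thm:growth}
Let $\mathcal M$ be a class of simple matroids of unbounded rank that is closed under isomorphism and taking flats. Let $g(r)$ be the least number of elements in a rank-$r$ member of $\mathcal M$. Then one of the following holds.
\begin{itemize}
\item[(i)] $\mathcal M$ contains every free matroid, and $g(r)=r$.
\item[(ii)] There are prime powers $q_1,q_2,\dots,q_s$, with $s\geq1$, such that
\[
\lim_{r\to\infty}\frac{r}{\log g(r)}=\sum_{i=1}^s\frac1{\log q_i},
\]
and, for every $k$, the class $\mathcal M$ contains a direct sum of rank-$k$ geometries over $\GF(q_1),\GF(q_2),\dots,\GF(q_s)$.
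\item[(iii)] $g(r)^{1/r}\to\infty$.
\end{itemize}
\end{theorem}

Nelson and Norin~\cite{NN} determined $g$ exactly for the class of all simple matroids with no independent flat of rank $k$. There, the minimum is attained by a direct sum of $k-1$ binary projective geometries. For a fixed prime $p$, Bhattacharyya, Dvir, Saraf, and Shpilka~\cite{BDSS} showed that a simple $\GF(p)$-representable matroid of large rank $r$ with no two-point line has $p^{\Omega(r)}$ elements. Part (i) of the next result gives the exact exponent, for every $k$ and over every field of characteristic $p$.

\begin{corollary}\label{cor:SG}
Fix a prime $p$ and an integer $k\geq2$. Let $M$ be a simple matroid of rank $r$.
\begin{itemize}
\item[(i)] If $M$ is representable over a field of characteristic $p$ and has no independent flat of rank $k$, then $|E(M)|\geq p^{(1-o(1))r/(k-1)}$.
\item[(ii)] If every line of $M$ has more than $k$ points, then $|E(M)|\geq q^{(1-o(1))r}$, where $q$ is the least prime power that is at least $k$.
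\end{itemize}
\end{corollary}

\section{Preliminaries}\label{sec:pre}

In this section, we collect the standard facts that we need and show that Theorem~\ref{thm:ramsey} requires its size hypothesis.

\subsection{Flats and projective spaces}

Let $M$ be a simple matroid. Every subset of an independent flat of $M$ is a flat. Choosing one element from each component of a flat gives an independent flat. Thus, if $M$ has no independent flat of rank $k$, then every flat of $M$ has at most $k-1$ components.

Sets $X$ and $D$ are {\it skew} if $r(X\cup D)=r(X)+r(D)$. In that case, $\cl(X)$ is also skew to $D$, it is disjoint from $D$, and $(M/D)|\cl(X)=M|\cl(X)$. In particular, $\cl(X)$ contains at most one element from each parallel class of $M/D$. As in~\cite{GK,NN,GeUniform}, this is how we pass from a contraction of $M$ to a flat of $M$.

The next theorem combines Birkhoff's description of modular geometric lattices with the Veblen--Young and Wedderburn theorems; see~\cite[Chapter~IV]{Birkhoff} and~\cite[Sections~6.1 and~6.9]{Oxley}.

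\begin{theorem}\label{thm:birkhoff}
Let $P$ be a simple matroid of finite rank, possibly with infinitely many elements, in which every line meets every hyperplane. Let $Q$ be a component of $P$ of rank at least four. Then every line of $Q$ has at least three points, and every two coplanar lines of $Q$ meet. If the lines of $Q$ are finite, then $Q\cong\PG(r(Q)-1,q)$ for some prime power $q$.
\end{theorem}

\begin{proposition}\label{prop:example}
For every sufficiently large $r$, there is a simple rank-$r$ matroid with at most $r^{3r}$ elements in which no plane is independent or is a geometry.
\end{proposition}

\begin{proof}
Take a prime $p$ with $r^2\leq p\leq2r^2$, and keep each point of $\PG(r-1,p)$ independently with probability $1/2$. There are at most $p^{2r}$ lines. By Chernoff's bound, with positive probability, every line keeps between $0.49(p+1)$ and $0.51(p+1)$ points. The resulting matroid has rank $r$. Counting along the lines through a point, we see that each of its planes has more than $0.4p^2$ points. But a rank-$3$ geometry whose lines have at most $0.51(p+1)$ points has fewer than $0.3p^2$ points.
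\end{proof}

\subsection{Entropy}

We write $\Ent(X\mid Y)$ for the conditional entropy, and $\Inf(X;X'\mid Y)$ for the conditional mutual information, of discrete random variables; see~\cite{CT}. We use the chain rule and the non-negativity of mutual information. We also use Pinsker's inequality, which implies that, if the mutual information of two variables tends to zero, then so does the total variation distance between their joint distribution and the product of their marginals.

\section{Parallel classes of contractions}\label{sec:classes}

This section contains two counting arguments. The first will reduce Theorem~\ref{main} to matroids of exponential size. It extends the contraction argument of Nelson and Norin~\cite{NN} and Ge's version of that argument for coverings~\cite[Lemma~2.6]{GeUniform}.

\begin{lemma}\label{lem:cover}
Let $u$ and $b$ be positive integers. Let $M$ be a simple matroid of rank $r\geq u$ in which every rank-$u$ flat has at least $ub$ elements. If $E(M)$ is a union of $n$ sets, each of rank at most $a$, then $n\geq b^{\lfloor r/u\rfloor-a}$.
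\end{lemma}

\begin{proof}
We begin with the following.

\begin{sublemma}\label{sub:greedy}
Every flat $D$ with $r(D)\leq r-u$ is contained in a flat $D'$ with $r(D')<r(D)+u$ such that each parallel class of $M/D'$ contains at least $b$ parallel classes of $M/D$.
\end{sublemma}

Start with $D'=D$. While some parallel class of $M/D'$ contains fewer than $b$ parallel classes of $M/D$, add it to $D'$. Each step gives a flat whose rank is larger by one. Suppose that $u$ steps are made. Then $D'-D$ consists of fewer than $ub$ parallel classes of $M/D$. A basis of $(M|D')/D$ spans a rank-$u$ flat of $M$ that is skew to $D$, and this flat has fewer than $ub$ elements. This contradiction proves~\ref{sub:greedy}.

\medskip
Let $m=\lfloor r/u\rfloor$. Applying~\ref{sub:greedy} repeatedly gives flats $\emptyset=D_0\subseteq D_1\subseteq\dots\subseteq D_m$ with $r(D_m)<r$. Fix a parallel class $X_m$ of $M/D_m$. For $i=m,m-1,\dots,1$, choose $X_{i-1}$ uniformly at random from the parallel classes of $M/D_{i-1}$ that lie in $X_i$. Then $X_0$ consists of a single element $x$.

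Let $A$ be a subset of $X_m$ of rank at most $a$. For all but at most $a$ indices $i\in[m]$, the set $A$ has the same rank in $M/D_{i-1}$ and $M/D_i$. For each such $i$, we have $(M/D_{i-1})|A=(M/D_i)|A$, so at most one of the choices for $X_{i-1}$ meets $A$. Hence $\Pr(x\in A)\leq b^{a-m}$. As $X_m$ is a union of $n$ such sets $A$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Let $M$ be the matroid, and let $d$ be the largest rank of an independent flat of $M$. Suppose that $D$ is a flat with $r(D)+d<r$ and that every parallel class of $M/D$ has at least $f$ elements. Let $S$ be maximal among the independent flats of $M$ that are skew to $D$, and let $D'=\cl(D\cup S)$. We show that every parallel class $X'$ of $M/D'$ has at least $f(f+1)$ elements.

Let $X$ be a parallel class of $M/D$ contained in $X'$. For each $x\in X$, the set $S+x$ is independent and skew to $D$, so it is not a flat. Choose $x^*\in\cl(S+x)-(S+x)$. As $S$ is a flat, $\cl(S+x^*)=\cl(S+x)$, and so $x^*\in X'$. Since $\cl(S+x)$ is skew to $D$, it meets $X$ only in $x$. Therefore $x^*\notin X$, and the map $x\mapsto x^*$ is injective.

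Suppose that $x^*$ and $y^*$ are parallel in $M/D$ for distinct $x,y\in X$. Then the four distinct elements $x,y,x^*,y^*$ lie in both $\cl(S+x+y)$ and $\cl(D+x+x^*)$. By submodularity, they have rank at most
\[
(|S|+2)+(r(D)+2)-(|S|+r(D)+1)=3,
\]
contrary to the girth hypothesis. Thus $X'$ contains at least $|X|+1$ parallel classes of $M/D$, so $|X'|\geq f(f+1)$.

Let $m=\lfloor(r-1)/d\rfloor$, so that $r\leq(m+1)d$. Starting with $D=\emptyset$ and $f=1$, we can apply the step above $m$ times. If $m\geq1$, this gives $n\geq2^{2^{m-1}}$. In all cases, $m+1\leq2+\log_2\log_2n$, and the theorem follows.
\end{proof}

\section{Random bases}\label{sec:random}

In this section, we attach a convex sequence to every simple matroid. A {\it weighted matroid} is a simple matroid $N$ together with a positive weight $w(e)$ for each element $e$. For a set $X$, let $w(X)=\sum_{e\in X}w(e)$. If no weights are specified, they all equal one. Let $p_N$ be the probability distribution on the bases of $N$ for which $p_N(B)$ is proportional to $\prod_{e\in B}w(e)$. A {\it random ordered basis} of $N$ is obtained by choosing a basis according to $p_N$ and ordering it uniformly at random.

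Let $N$ have rank $t\geq3$, and let $(y_1,y_2,\dots,y_t)$ be a random ordered basis. For $0\leq i\leq t-1$, define
\begin{equation}\label{eq:h}
h_i(N)=\Ex\log\frac{w\big(\cl(\{y_1,\dots,y_{i+1}\})-\cl(\{y_1,\dots,y_i\})\big)}{w(y_{i+1})},
\end{equation}
and, for $i\leq t-2$, let $\Delta_i(N)=h_{i+1}(N)-h_i(N)$. As $N$ is simple, $h_0(N)=0$. For example, if $N=\PG(t-1,q)$, then every $\Delta_i(N)$ equals $\log q$.

Write $Y=(y_1,y_2,\dots,y_{t-1})$ and $z=y_t$. For $I\subseteq[t-1]$, let $y_I=\{y_i:i\in I\}$, and let $Z_I$ be the parallel class of $z$ in $N/y_I$. Throughout this section and the next, $J=\{2,3,\dots,t-1\}$.

\begin{lemma}\label{lem:convex}
We have $0\leq\Delta_0(N)\leq\Delta_1(N)\leq\dots\leq\Delta_{t-2}(N)$. Moreover,
\[
\Ent(Z_J\mid Y)=\Delta_{t-2}(N)\quad\text{and}\quad\Inf(Z_{\{1\}};Z_J\mid Y)=\Delta_{t-2}(N)-\Delta_0(N).
\]
\end{lemma}

\begin{proof}
Write $h_i$ for $h_i(N)$. Given $Y$, the element $z$ is distributed on the cocircuit $C=E(N)-\cl(Y)$ in proportion to $w$. For each $I$, this cocircuit is a union of parallel classes of $N/y_I$. The distribution of the ordered basis is invariant under permuting its terms, so
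\[
\Ent(z\mid Y,Z_I)=\Ex\log\frac{w(Z_I)}{w(z)}=h_{|I|}.
\]
As $Z_{[t-1]}=C$, the chain rule gives $\Ent(Z_I\mid Y)=h_{t-1}-h_{|I|}$. In particular, $\Ent(Z_J\mid Y)=\Delta_{t-2}(N)$.

Now $Z_I=\cl(y_I+z)\cap C$. Since $Y+z$ is independent, $Z_I\cap Z_{I'}=Z_{I\cap I'}$ for all $I,I'\subseteq[t-1]$. Thus, given $Y$, the pair $(Z_I,Z_{I'})$ and the set $Z_{I\cap I'}$ determine each other, while each of $Z_I$ and $Z_{I'}$ determines $Z_{I\cup I'}$. Hence
\[
0\leq\Inf(Z_I;Z_{I'}\mid Y,Z_{I\cup I'})=h_{|I\cup I'|}+h_{|I\cap I'|}-h_{|I|}-h_{|I'|}.
\]
Taking $|I|=|I'|=i+1$ and $|I\cap I'|=i$ gives $\Delta_i(N)\leq\Delta_{i+1}(N)$. Taking $(I,I')=(\{1\},J)$ gives the formula for the mutual information. Finally, $\Delta_0(N)=h_1\geq0$.
\end{proof}

\begin{lemma}\label{lem:tight}
If $B$ is chosen according to $p_N$, then $\Ex\log(1/p_N(B))\leq t\,h_{t-1}(N)$.
\end{lemma}

\begin{proof}
Let $B=\{y_1,\dots,y_t\}$, let $C_i=E(N)-\cl(B-y_i)$, and let $B'$ be any basis. For $I\subseteq[t]$, the elements outside $\bigcup_{i\in I}C_i$ form a flat of rank $t-|I|$, so this union contains at least $|I|$ elements of $B'$. By Hall's Theorem, $B'$ is a transversal of $(C_1,\dots,C_t)$. Therefore
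\[
\sum_{B'}\prod_{e\in B'}w(e)\leq\prod_{i=1}^tw(C_i),
\]
that is, $1/p_N(B)\leq\prod_{i}w(C_i)/w(y_i)$. The logarithm of each factor has expectation $h_{t-1}(N)$.
\end{proof}

The next lemma identifies a stretch of the sequence of a matroid with the expected sequence of a random minor.

\begin{lemma}\label{lem:interval}
Let $(x_1,\dots,x_r)$ be a uniformly random ordered basis of a simple matroid $M$, and let $F_i=\cl(\{x_1,\dots,x_i\})$. Suppose that $j\geq0$ and $j+t\leq r$. Let $N$ be the simplification of $(M|F_{j+t})/F_j$, whose elements are the parallel classes, each weighted by its size. Given $F_j$ and $F_{j+t}$, the classes of $x_{j+1},\dots,x_{j+t}$ form a random ordered basis of $N$. Moreover, for $0\leq i\leq t-1$,
\[
\Ex\, h_i(N)=h_{j+i}(M)-h_j(M).
\]
\end{lemma}

\begin{proof}
Replacing $(x_{j+1},\dots,x_{j+t})$ by any other ordered basis of $(M|F_{j+t})/F_j$ gives an ordered basis of $M$ with the same $F_j$ and $F_{j+t}$. So, given these two flats, all of the choices are equally likely. This proves the first assertion. For the resulting ordered basis of $N$, the fraction in~\eqref{eq:h} is
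\[
\frac{|F_{j+i+1}-F_{j+i}|}{|\cl(F_j+x_{j+i+1})-F_j|}.
\]
The denominator has the same distribution as $|F_{j+1}-F_j|$, so the second assertion follows on taking expected logarithms.
\end{proof}

\section{Weighted matroids that are almost modular}\label{sec:modular}

In this section, we show that, when the sequence of $N$ is almost linear, the likely bases of $N$ come from a direct sum of projective spaces.

Let $K$ be a simple matroid of rank $t\geq4$. Consider the ways of writing $K$ as $K_0\oplus K_1\oplus\dots\oplus K_s$, where $s\geq0$, every component of the possibly empty matroid $K_0$ has rank at most three, and, for each $i\in[s]$, the matroid $K_i$ has rank $t_i\geq4$ and is representable over a finite field $\GF(q_i)$. The {\it cost} $\kappa(K)$ is the minimum value of
\[
\sum_{i=1}^s\frac{t_i(t_i-1)}{t(t-1)}\log q_i
\]
over all such decompositions and fields. If there is no such decomposition, then $\kappa(K)=\infty$.

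\begin{theorem}\label{thm:stability}
Let $t\geq4$ be an integer, and let $\beta,\eta>0$. There is a positive number $\delta$ with the following property. Let $N$ be a rank-$t$ weighted matroid with
\[
h_{t-1}(N)\leq\beta\quad\text{and}\quad\Delta_{t-2}(N)-\Delta_0(N)\leq\delta.
\]
If $K$ is a spanning restriction of $N$, and $p_N(B)\geq\eta$ for every basis $B$ of $K$, then $\kappa(K)\leq\Delta_{t-2}(N)+\eta$.
\end{theorem}

\begin{proof}
Assume that the theorem fails. For each positive integer $m$, let $(N_m,K_m)$ be a counterexample for $\delta=1/m$, with weights $w_m$, and write $p_m$ for $p_{N_m}$. We shall pass to subsequences without changing notation. Since $0\leq\Delta_{t-2}(N_m)\leq\beta$, we may assume that $\Delta_{t-2}(N_m)$ tends to a limit $\sigma$.

Label the elements of $N_m$ by $1,2,\dots$ in non-increasing order of the probability of belonging to the random basis. These probabilities sum to $t$, so $p_m(B)\leq t/e$ whenever $e\in B$. Thus every element of $K_m$ has label at most $t/\eta$, and we may assume that all of the $K_m$ equal a single matroid $K$. Then $\kappa(K)\geq\sigma+\eta$. We shall obtain a contradiction by showing that $\kappa(K)\leq\sigma$.

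Regard $p_m$ as a distribution on the $t$-element sets of positive integers. By Lemma~\ref{lem:tight} and Markov's inequality, for each integer $a>t$, the sets that are not contained in $[a]$ have total $p_m$-probability at most $t\beta/\log(a/t)$. This tends to zero as $a\to\infty$, uniformly in $m$. Hence we may assume that $p_m$ converges in total variation to a probability distribution $p$. Let $\mathcal B=\{B:p(B)>0\}$. Each member of $\mathcal B$ is a basis of $N_m$ for all large $m$.

\begin{sublemma}\label{sub:matroid}
$\mathcal B$ is the set of bases of a loopless rank-$t$ matroid $P$ on the countable set $\bigcup\mathcal B$, and $K$ is a spanning restriction of $P$.
\end{sublemma}

Take $B,B'\in\mathcal B$ and $e\in B-B'$. By symmetric basis exchange~\cite{Brualdi}, there is an element $f\in B'-B$ such that, for infinitely many $m$, both $B-e+f$ and $B'-f+e$ are bases of $N_m$. For these $m$,
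\[
p_m(B-e+f)\,p_m(B'-f+e)=p_m(B)\,p_m(B').
\]
On taking limits, we get $B-e+f\in\mathcal B$. Thus $P$ is a matroid. Every basis $B$ of $K$ has $p(B)\geq\eta$. Conversely, a member of $\mathcal B$ that is contained in $E(K)$ is a basis of some $N_m$, and hence of $K$. This proves~\ref{sub:matroid}.

\medskip
The matroid $P$ may have parallel elements, and its closure operator need not be the limit of those of the $N_m$. Nevertheless, the conclusions of Lemma~\ref{lem:convex} carry over as follows. Choose a basis of $P$ according to $p$, order it uniformly at random as $(y_1,\dots,y_{t-1},z)$, and again write $Y=(y_1,\dots,y_{t-1})$. Consider the random line and hyperplane
\[
\mathbf L=\cl_P(\{y_1,z\})\quad\text{and}\quad\mathbf W=\cl_P(y_J+z).
\]

\begin{sublemma}\label{sub:independent}
$\mathbf L$ and $\mathbf W$ are conditionally independent given $Y$, and $\Ent(\mathbf W\mid Y)\leq\sigma$.
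\end{sublemma}

Let $I$ be $\{1\}$ or $J$. For an ordered basis $(Y,z)$ of $N_m$, let $\zeta_I^m(Y,z)$ be the least label in the parallel class of $z$ in $N_m/y_I$. Given $Y$, this label carries the same information as $Z_I$. It is at most $z$. So, by a diagonal argument, we may assume that, for each ordered basis $(Y,z)$ of $P$, it eventually has a constant value $\zeta_I(Y,z)$. The distribution of $(Y,\zeta^m_{\{1\}},\zeta^m_J)$ under $p_m$ then converges in total variation to that of $(Y,\zeta_{\{1\}},\zeta_J)$ under $p$.

By Lemma~\ref{lem:convex}, $\Inf(\zeta^m_{\{1\}};\zeta^m_J\mid Y)\to0$. Hence, for each value of $Y$ of positive limiting probability, the mutual information given that value tends to zero. By Pinsker's inequality, $\zeta_{\{1\}}$ and $\zeta_J$ are conditionally independent given $Y$. Also $\Ent(\zeta_J^m\mid Y)\to\sigma$, so $\Ent(\zeta_J\mid Y)\leq\sigma$ by Fatou's Lemma.

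Suppose that $(Y,z)$ and $(Y,z')$ are distinct ordered bases of $P$ with the same value of $\zeta_I$. Then $y_I+z+z'$ is dependent in $N_m$ for all large $m$, so it is dependent in $P$. Thus $\cl_P(y_I+z)=\cl_P(y_I+z')$. We deduce that, given $Y$, the line $\mathbf L$ is a function of $\zeta_{\{1\}}$ and the hyperplane $\mathbf W$ is a function of $\zeta_J$. This proves~\ref{sub:independent}.

\begin{sublemma}\label{sub:meet}
Every line of $P$ meets every hyperplane of $P$.
\end{sublemma}

Suppose that a line $L$ is disjoint from a hyperplane $W$. Let $\{y_1,x\}$ be a basis of $L$. As $L\cup W$ spans $P$, we can extend $\{y_1,x\}$ to a basis of $P$ by elements $y_2,\dots,y_{t-1}$ of $W$. Choose $x'$ so that $y_J+x'$ is a basis of $W$. Since $y_1\notin W$, both $Y+x$ and $Y+x'$ are bases of $P$, where $Y=(y_1,\dots,y_{t-1})$. Given this value of $Y$, each of the events $\mathbf L=L$ and $\mathbf W=W$ has positive probability. By~\ref{sub:independent}, they occur together with positive probability. But then $z\in L\cap W$. This contradiction proves~\ref{sub:meet}.

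\medskip
Theorem~\ref{thm:birkhoff} now applies to $\si(P)$. We regard the elements of $\si(P)$ as the parallel classes of $P$ and call them {\it points}. For a value of $Y$ of positive probability and a point $u$, let $\pi_Y(u)=\Pr(z\in u\mid Y)$. This is positive exactly when $u$ is outside the hyperplane $\cl_P(Y)$.

\begin{sublemma}\label{sub:uniform}
Let $Q$ be a component of $\si(P)$ of rank at least four. If $u$ and $v$ are points of $Q$ outside $\cl_P(Y)$, then $\pi_Y(u)=\pi_Y(v)$.
\end{sublemma}

For elements $e$ and $f$ outside $\cl_P(Y)$, the ratio $p(Y+e)/p(Y+f)$ is the limit of $w_m(e)/w_m(f)$, so it does not depend on $Y$. It follows that the ratio $\rho(u,v)=\pi_Y(u)/\pi_Y(v)$ is the same for all $Y$ such that $\cl_P(Y)$ avoids $u$ and $v$. We are therefore free to choose $Y$.

Assume that $u\neq v$. Let $L$ be the line through $u$ and $v$, and let $y$ be a third point of $L$. Let $L'$ be another line of $Q$ through $y$, and let $u'$ and $v'$ be distinct points of $L'-y$. The coplanar lines $uu'$ and $vv'$ meet in a point $a$, which lies on neither $L$ nor $L'$. Extend representatives of $y$, $a$, and $u$ to a basis of $P$. Let $Y$ be obtained by omitting the representative of $u$ and ordering the rest so that $y_1\in y$ and $y_2\in a$.

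The hyperplane $\cl_P(Y)$ meets the plane spanned by $L\cup L'$ in the line $ya$, so it avoids $u,v,u'$, and $v'$. The points $u$ and $u'$ span the same hyperplane $W_u$ with $y_J$; likewise, $v$ and $v'$ span the same hyperplane $W_v$ with $y_J$. The point containing $z$ is $\mathbf L\cap\mathbf W$. So, by~\ref{sub:independent},
\[
\pi_Y(u)=\Pr(\mathbf L=L\mid Y)\Pr(\mathbf W=W_u\mid Y),
\]
and there are similar expressions for $v$, $u'$, and $v'$. Hence
\[
\rho(u,v)=\frac{\Pr(\mathbf W=W_u\mid Y)}{\Pr(\mathbf W=W_v\mid Y)}=\rho(u',v').
\]
Repeating the argument with $u'$ and $v'$ interchanged gives $\rho(u,v)=\rho(v',u')$. Thus $\rho(u,v)^2=1$, and~\ref{sub:uniform} holds.

\medskip
Let $Q_1,\dots,Q_s$ be the components of $\si(P)$ of rank at least four, and let $t_i=r(Q_i)$. For each line of $Q_i$, some hyperplane $\cl_P(Y)$ contains only one of its points. By~\ref{sub:uniform}, the other points have equal positive probabilities, so the line is finite. By Theorem~\ref{thm:birkhoff}, $Q_i\cong\PG(t_i-1,q_i)$ for some prime power $q_i$.

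The event that both $y_1$ and $z$ lie in points of $Q_i$ is determined by $Y$ and has probability $t_i(t_i-1)/(t(t-1))$. When it occurs, exactly $q_i$ hyperplanes other than $\cl_P(Y)$ contain $y_J$, and they divide the points outside $\cl_P(Y)$ equally. By~\ref{sub:uniform}, $\mathbf W$ is then uniformly distributed on these $q_i$ hyperplanes. Therefore
\[
\sum_{i=1}^s\frac{t_i(t_i-1)}{t(t-1)}\log q_i\leq\Ent(\mathbf W\mid Y)\leq\sigma.
\]
By~\ref{sub:matroid}, the simple matroid $K$ is isomorphic to a spanning restriction of $\si(P)$, so the left-hand side is at least $\kappa(K)$. This is the required contradiction.
\end{proof}

\section{Representable flats of large matroids}\label{sec:flats}

In this section, we prove that almost all flats of a fixed rank in a matroid of exponential size are direct sums of matroids representable over finite fields, apart from components of rank at most three. Here a flat is sampled through a random basis. Using a telescoping sum of entropies to find approximate conditional independence is a familiar device; see, for example,~\cite{RT}.

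\begin{theorem}\label{thm:flat}
Let $t\geq4$ be an integer, let $\Gamma>0$, and let $0<\varepsilon\leq1$. There is an integer $f_{\ref{thm:flat}}(t,\Gamma,\varepsilon)$ with the following property. If $0\leq\gamma\leq\Gamma$, and $M$ is a simple matroid of rank $r\geq f_{\ref{thm:flat}}(t,\Gamma,\varepsilon)$ with at most $e^{\gamma r}$ elements, then
\begin{itemize}
\item[(i)] with probability at least $1-\varepsilon$, the first $t$ elements of a uniformly random ordered basis of $M$ span a flat of finite cost; and
\item[(ii)] some rank-$t$ flat of $M$ has cost at most $\gamma+\varepsilon$.
\end{itemize}
\end{theorem}

\begin{proof}
Define
\[
A=\Gamma+1,\qquad\theta=\frac{\varepsilon}{20A},\qquad\beta=\frac{tA}{\theta},\qquad b=e^{t\beta}.
\]
Choose $\eta$ with $0<\eta\leq\varepsilon/2$ and $t^2A/\log(1/\eta)\leq\theta/b$. Let $\delta$ be given by Theorem~\ref{thm:stability} for $t$, $\beta$, and $\eta$, and let $m=\lceil A/(\theta\delta)\rceil$.

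Since $h_{r-1}(M)\leq\log|E(M)|\leq\gamma r$, Lemma~\ref{lem:convex} gives $\Delta_i(M)\leq\gamma r/(r-1-i)$. Thus we can choose $f_{\ref{thm:flat}}(t,\Gamma,\varepsilon)$, exceeding $mt+1$, so that
\[
0\leq\Delta_i(M)\leq\gamma+\varepsilon/4\leq A\qquad\text{for all }i\leq mt.
\]
The $m$ differences $\Delta_{j+t-2}(M)-\Delta_j(M)$ with $j\in\{0,t-2,\dots,(m-1)(t-2)\}$ sum to at most $A$. Fix such a $j$ for which the difference is at most $A/m$.

Let $x_1,\dots,x_r$, the flats $F_i$, and the random weighted matroid $N$ be as in Lemma~\ref{lem:interval}. By that lemma,
\begin{equation}\label{eq:means}
\Ex\,h_{t-1}(N)\leq tA,\qquad\Ex\big(\Delta_{t-2}(N)-\Delta_0(N)\big)\leq\theta\delta,\qquad\Ex\,\Delta_{t-2}(N)\leq\gamma+\frac\varepsilon4.
\end{equation}
All three random variables are non-negative by Lemma~\ref{lem:convex}. Let $X=\{x_{j+1},\dots,x_{j+t}\}$ and $K=\cl_M(X)$. Then $K$ has the same distribution as $F_t$. As $K$ is skew to $F_j$, we may regard it as a spanning restriction of $N$. Call a basis $B$ of $N$ {\it light} if $p_N(B)<\eta$.

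\begin{sublemma}\label{sub:light}
The probability that $K$ has a light basis is at most $2\theta$.
\end{sublemma}

By Lemma~\ref{lem:tight} and the case $j=0$ of Lemma~\ref{lem:interval}, the expected logarithm of the number of bases of $M|F_t$ is at most $t\,h_{t-1}(M)\leq t^2A$. Hence $K$ has more than $b$ bases with probability at most $\theta$. The same two lemmas give $\Ex\log(1/p_N(X))\leq t^2A$, so $X$ is light with probability at most $\theta/b$.

Now $F_j$ and $K$ determine $N$, and, given these two flats, $X$ is a uniformly random basis of $K$. If $K$ has at most $b$ bases and one of them is light, then $X$ is light with conditional probability at least $1/b$. So this case has probability at most $\theta$, and~\ref{sub:light} follows.

\medskip
By~\eqref{eq:means}, Markov's inequality, and~\ref{sub:light}, the pair $(N,K)$ satisfies the hypotheses of Theorem~\ref{thm:stability} with probability at least $1-4\theta$. When it does, $\kappa(K)\leq\Delta_{t-2}(N)+\varepsilon/2$. This proves (i). Using Markov's inequality once more, we have
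\[
\Pr\big(\Delta_{t-2}(N)\leq\gamma+\varepsilon/2\big)\geq\frac{\varepsilon/4}{\gamma+\varepsilon/2}\geq5\theta.
\]
Hence $\kappa(K)\leq\gamma+\varepsilon$ with probability at least $\theta$, which proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We now prove the main theorem and then derive its consequences.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\varepsilon\leq1$. Let $\Gamma=1/\varepsilon$ and $\alpha=\varepsilon/(32k^2)$. Choose integers $q^*$, $T$, $t$, $u$, and $R$, in this order, so that
\begin{itemize}
\item[(a)] $\log q^*\geq(\Gamma+1)(2k/\alpha)^2$;
\item[(b)] $T\geq f_{\ref{thm:GKN}}(q,k)$ for every prime power $q\leq q^*$;
\item[(c)] $t\geq2k(T+4)/\alpha$;
\item[(d)] $u\geq f_{\ref{thm:flat}}(t,\Gamma+1,\alpha)$ and $e^{\alpha u}\geq2u$; and
\item[(e)] $R>2u(\Gamma+1)/\alpha$.
\end{itemize}
Let $M$, $r$, and $n$ be as in the theorem, and let $\gamma=(\log n)/r$. If $\gamma\geq\Gamma$, then the conclusion holds with $s=0$. So assume that $\gamma<\Gamma$.

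First we find a flat of exponential size. Let $b=\lceil e^{(\gamma+\alpha)u}\rceil$. If every rank-$u$ flat has at least $ub$ elements, then Lemma~\ref{lem:cover} and (e) give
\[
\gamma r\geq\Big(\frac ru-1-\frac rR\Big)(\gamma+\alpha)u\geq r\Big(1-\frac{2u}R\Big)(\gamma+\alpha)>\gamma r,
\]
a contradiction. Thus some rank-$u$ flat has fewer than $ub$ elements, and $ub\leq e^{(\gamma+2\alpha)u}$ by (d). Applying Theorem~\ref{thm:flat} to this flat, we obtain a rank-$t$ flat $K$ of $M$ with $\kappa(K)\leq\gamma+3\alpha$.

Write $K=K_0\oplus K_1\oplus\dots\oplus K_m$ as in the definition of cost, with ranks $t_i$ and fields $\GF(q_i')$ that attain the minimum. Then
\begin{equation}\label{eq:cost}
\sum_{i=1}^m(t_i-1)^2\log q_i'\leq(\gamma+3\alpha)t^2\leq(\Gamma+1)t^2.
\end{equation}
Since $K$ has at most $k-1$ components, $m\leq k-1$ and $r(K_0)\leq3k$. Reorder the summands so that $1,2,\dots,s$ are the indices $i$ for which $q_i'\leq q^*$ and $t_i\geq T$. If $q_i'>q^*$, then $t_i-1\leq\alpha t/(2k)$ by (a) and~\eqref{eq:cost}. Therefore, by (c),
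\begin{equation}\label{eq:rank}
\sum_{i=1}^s(t_i-1)\geq t-3k-k-kT-\frac{\alpha t}2\geq(1-\alpha)t.
\end{equation}

As $M$ has no independent flat of rank $k$, Theorem~\ref{thm:GKN} implies that, for each $i\in[s]$, the matroid $K_i$ has a flat $G_i$ that is a rank-$k$ geometry over a field $\GF(q_i)$ with $q_i\leq q_i'$. The direct sum $G_1\oplus\dots\oplus G_s$ is a flat of $K$, and hence of $M$. Let $\lambda=\sum_{i=1}^s1/\log q_i$, and note that $\lambda\leq2k$. By~\eqref{eq:cost}, \eqref{eq:rank}, and the Cauchy--Schwarz inequality,
\[
(1-\alpha)^2t^2\leq\lambda\sum_{i=1}^s(t_i-1)^2\log q_i\leq\lambda(\gamma+3\alpha)t^2.
\]
Hence $\gamma\lambda\geq1-8k\alpha=1-\varepsilon/(4k)$. In particular, $\gamma\lambda\geq1/2$, so $\gamma\geq1/(4k)$. It follows that $\gamma(\lambda+\varepsilon)\geq1$, that is, $r\leq(\lambda+\varepsilon)\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
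Let $q_0$ be the least integer exceeding $c^{k-1}$, and choose $\varepsilon>0$ so that $\varepsilon+(k-1)/\log q_0<1/\log c$. Let $R$ be given by Theorem~\ref{main} for $\max\{k,\ell\}$ and $\varepsilon$. Suppose that (i) fails. Then Theorem~\ref{main} gives a flat $G_1\oplus\dots\oplus G_s$ with
\[
\frac1{\log c}\leq\varepsilon+\sum_{i=1}^s\frac1{\log q_i},
\]
and $s\leq k-1$ since this flat has at most $k-1$ components. Thus some $q_i$ is less than $q_0$. Any rank-$\ell$ flat of the corresponding $G_i$ satisfies (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Suppose that (i) fails. Then, for some $k_0\geq3$, no member of $\mathcal M$ has an independent flat of rank $k_0$. Let $\Lambda=\limsup_{r\to\infty}r/\log g(r)$, which is finite by Theorem~\ref{main}. If $\Lambda=0$, then (iii) holds, so assume that $\Lambda>0$.

For each $k\geq k_0$, apply Theorem~\ref{main}, with $\varepsilon=1/k$, to a smallest member of $\mathcal M$ of a suitable large rank. We find that $\mathcal M$ contains a direct sum of fewer than $k_0$ rank-$k$ geometries whose field orders satisfy $\sum_i1/\log q_i\geq\Lambda-2/k$. Pass to a subsequence of the values of $k$ along which the number of summands is constant, each summand is always affine or always projective, and each $q_i$ is constant or tends to infinity. Discard the summands for which $q_i$ tends to infinity, and let $q_1,\dots,q_s$ be the remaining orders. Then $\lambda=\sum_{i=1}^s1/\log q_i$ is at least $\Lambda$, so $s\geq1$.

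As $\mathcal M$ is closed under taking flats, it contains a direct sum of geometries over these fields with any prescribed ranks $r_1,\dots,r_s$. Choose ranks that sum to $r$ with $r_i=r/(\lambda\log q_i)+O(1)$. Then $g(r)\leq\sum_iq_i^{r_i}=O(e^{r/\lambda})$. Hence $\liminf_{r\to\infty}r/\log g(r)\geq\lambda\geq\Lambda$, and (ii) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SG}]
Apply Theorem~\ref{main} with $\max\{k,4\}$ in place of $k$ and with $\varepsilon$ arbitrarily small. In (i), we have $s\leq k-1$. Each $G_i$ has a $\PG(2,q_i)$-minor, so each $q_i$ is a power of $p$. Thus $r\leq((k-1)/\log p+\varepsilon)\log|E(M)|$. In (ii), there is no two-point line, so $s\leq1$. If $s=1$, then the lines of $G_1$ have at most $q_1+1$ points, so $q_1\geq q$. Thus $r\leq(1/\log q+\varepsilon)\log|E(M)|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADO} S. Allred, G. Ding, and B. Oporowski, Unavoidable induced subgraphs of large 2-connected graphs, {\it SIAM J. Discrete Math.} {\bf 37} (2023), 684--698.

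\bibitem{BDSS} A. Bhattacharyya, Z. Dvir, S. Saraf, and A. Shpilka, Tight lower bounds for linear 2-query LCCs over finite fields, {\it Combinatorica} {\bf 36} (2016), 1--36.

\bibitem{Birkhoff} G. Birkhoff, {\it Lattice Theory}, third edition, American Mathematical Society, 1967.

\bibitem{Brualdi} R. A. Brualdi, Comments on bases in dependence structures, {\it Bull. Austral. Math. Soc.} {\bf 1} (1969), 161--167.

\bibitem{CT} T. M. Cover and J. A. Thomas, {\it Elements of Information Theory}, second edition, Wiley, 2006.

\bibitem{GeRegular} W. Ge, Unavoidable flats in connected regular matroids, arXiv:2606.16064.

\bibitem{GeUniform} W. Ge, Unavoidable flats in matroids excluding a uniform minor, arXiv:2610.41096.

\bibitem{GO} W. Ge and J. Oxley, Unavoidable cycle-contraction minors of large 2-connected graphs, arXiv preprint, March 2025.

\bibitem{GKabell} J. Geelen and K. Kabell, The Erd\H{o}s--P\'osa property for matroid circuits, {\it J. Combin. Theory Ser. B} {\bf 99} (2009), 407--419.

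\bibitem{GK} J. Geelen and M. E. Kroeker, Unavoidable flats in matroids representable over prime fields, arXiv:2309.15185.

\bibitem{GKN} J. Geelen, M. E. Kroeker, and P. Nelson, Unavoidable flats in $\GF(q)$-representable matroids, arXiv:2610.22135.

\bibitem{GKW} J. Geelen, J. P. S. Kung, and G. Whittle, Growth rates of minor-closed classes of matroids, {\it J. Combin. Theory Ser. B} {\bf 99} (2009), 420--427.

\bibitem{GLR} R. L. Graham, K. Leeb, and B. L. Rothschild, Ramsey's theorem for a class of categories, {\it Adv. Math.} {\bf 8} (1972), 417--433.

\bibitem{NN} P. Nelson and S. Norin, The smallest matroids with no large independent flat, {\it Electron. J. Combin.} {\bf 28} (2021); arXiv:1909.02045.

\bibitem{Oxley} J. Oxley, {\it Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{RT} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, {\it Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms} (2012), 373--387.

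\end{thebibliography}

\end{document}
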